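\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\qf}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Birational geometry of quadrics over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the quadratic Zariski problem and prove Totaro's ruledness conjecture,
in all dimensions, over any number field with at most two real places.
Thus, stably birational quadrics of the same dimension over such a field are birational,
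and an anisotropic quadric with first Witt index~$i_1$ is birational
to the product of a quadric and~$\PP^{i_1-1}$.
Over an arbitrary number field we obtain the same results for forms
whose indefinite real completions all have the same Witt index.

For this we construct birational maps that act on the binary digits of the signature of a form.
They bring every quadric to a normal form, and normal forms are distinguished by their motives.
\end{abstract}

\maketitle

\section{Introduction}

Let~$q$ be a non-degenerate quadratic form of dimension~$n \ge 3$ over a field~$F$ of characteristic different from~$2$,
and let~$Q(q) \subset \PP^{n-1}$ be its quadric.
If~$q$ is isotropic then~$Q(q)$ is rational.
If~$q$ is anisotropic, its Witt index over the function field of~$Q(q)$
is called the \emph{first Witt index} and is denoted by~$i_1(q)$.

Two quadrics are \emph{stably birational}, i.e., birational after multiplication by projective spaces,
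exactly when each of them has a point over the function field of the other.
This relation can be studied by algebraic cycles;
for instance, the integer~$\dim(q) - i_1(q)$ is a stable birational invariant, see~\cite{KM,Vi}.
Much less is known about birational equivalence itself, and the two basic questions are the following.

\begin{question}
\label{question}
\begin{enumerate}
\item
\label{q:ruled}
Is an anisotropic quadric with~$i_1(q) > 1$ ruled, i.e., birational over~$F$ to~$Y \times \PP^1$ for some variety~$Y$?
\item
\label{q:zariski}
Are stably birational quadrics of the same dimension birational?
\end{enumerate}
\end{question}

A positive answer to~\eqref{q:ruled} is the \emph{ruledness conjecture} of Totaro~\cite{To07,To09};
by a theorem of Karpenko quadrics with~$i_1(q) = 1$ are not ruled, see~\cite{To09}.
Part~\eqref{q:zariski} is the \emph{quadratic Zariski problem}~\cite{Ohm}.

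In this paper we consider these questions over number fields.
We say that a form over a number field is \emph{uniform}
if it has the same Witt index at all real places where it is indefinite.
Our main results are the next two theorems, in which~$\sim$ stands for birational equivalence over~$F$.

\begin{theorem}
\label{thm:ruled}
Let~$q$ be a uniform anisotropic form of dimension at least~$3$ over a number field.
Then there is a form~$q_0$ with~$i_1(q_0) = 1$ such that
\begin{equation*}
Q(q) \sim Q(q_0) \times \PP^{\,i_1(q)-1}.
\end{equation*}
\end{theorem}

\begin{theorem}
\label{thm:zariski}
Let~$q$ and~$q'$ be uniform anisotropic forms of the same dimension~$n \ge 3$ over a number field.
If~$Q(q)$ and~$Q(q')$ are stably birational then they are birational.
\end{theorem}

An anisotropic form of dimension at least~$5$ is definite at some real place,
so it is uniform as soon as there are at most two real places.
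This gives

\begin{corollary}
\label{cor:main}
Both parts of Question~\textup{\ref{question}} have a positive answer, in all dimensions,
over any number field with at most two real places.
The same is true over~$\RR((t))$.
\end{corollary}

The mechanism of the proof is most visible for the forms~$a\qf{1} \perp b\qf{c}$,
where~$a\qf{1}$ is the sum of~$a$ squares.
Let us call the powers of two in the binary expansion of an integer its \emph{digits}.
For~$a,b \ge 1$ let~$N$ be twice the largest common digit of~$a-1$ and~$b-1$,
and let~$N = 1$ if there are no common digits.
Then
\begin{equation}
\label{eq:hopf}
a \circ b := N\big(\lceil a/N \rceil + \lceil b/N \rceil - 1\big)
\end{equation}
is the \emph{Hopf--Stiefel number} of~$a$ and~$b$.
Pfister~\cite{Pf} proved that the products of a sum of~$a$ squares and a sum of~$b$ squares in a field
are the sums of~$a \circ b$ squares.
We prove a birational version of this fact.

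\begin{theorem}
\label{thm:hopf}
Let~$F$ be any field of characteristic different from~$2$ and let~$c \in F^\times$.
If~$a,b \ge 1$ and~$a + b \ge 3$ then
\begin{equation*}
Q\big(a\qf{1} \perp b\qf{c}\big) \sim Q\big((a \circ b)\qf{1} \perp \qf{c}\big) \times \PP^{\,a+b-1-a \circ b}.
\end{equation*}
\end{theorem}

For example, the quadric of the form~$81\qf{1} \perp 17\qf{\sqrt2}$ over~$\QQ(\sqrt2)$ is ruled,
although this form is not a Pfister neighbor and is not divisible by a binary form.

A uniform form has, up to scaling, the same signatures as a form~$a\qf{1} \perp b\qf{c}$.
However, its invariants at finite places are arbitrary, and they affect both the first Witt index and the birational type.
In~\S\ref{sec:maps} we construct birational maps flexible enough to accommodate these invariants.
In~\S\ref{sec:number} we use them to split off projective spaces (Proposition~\ref{prop:reduction})
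and to bring the remaining quadric to a normal form (Proposition~\ref{prop:normal}).
In~\S\ref{sec:motives} we compare the motives of the completions of a quadric to show
that normal forms have~$i_1 = 1$ and that stably birational normal forms are birational.

Let us now discuss earlier work.
Over an arbitrary field the quadratic Zariski problem is solved for forms of dimension at most~$7$,
by Ahmad--Ohm~\cite{AO} and Roussey~\cite{Rou} among others.
The ruledness conjecture is known in odd dimensions up to~$17$, in even dimensions up to~$10$, and in dimension~$14$~\cite{To09}.
The same works treat special classes of Pfister neighbors and of neighbors of multiples of Pfister forms in any dimension,
and~\cite{To08} answers both questions for quasilinear quadrics in characteristic~$2$.
The use of multiplicativity of Pfister forms to construct birational maps comes from~\cite{AO,Rou,To09}.
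In particular, we claim no novelty for Lemmas~\ref{lem:absorb}, \ref{lem:inversion}, \ref{lem:composition}
and the case~$e = 0$ of Proposition~\ref{prop:contraction}.
Motives of quadrics over number fields were studied through their completions in~\cite{BSZ}.

We should stress that we do not answer Question~\ref{question} over an arbitrary field,
nor for non-uniform forms over number fields with three or more real places.

\smallskip

{\bf Conventions:}
All fields have characteristic different from~$2$ and all forms are non-degenerate.
We write~$\rho \subset \pi$ if~$\rho$ is isometric to a subform of~$\pi$,
and we denote by~$\PP(\rho)$ the projectivization of the underlying space of~$\rho$.
The notation~$Q(q)$ is used only when~$\dim(q) \ge 3$.
The letters~$L$, $M$, $N$, $P$ always denote powers of two.

\section{Birational maps between quadrics}
\label{sec:maps}

In this section~$F$ is an arbitrary field.
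We use the following standard properties of a Pfister form~$\pi$, see~\cite{EKM,Lam}.
\begin{itemize}
\item[(P1)]
Over any extension of~$F$ every non-zero value of~$\pi$ is a similarity factor of~$\pi$.
\item[(P2)]
If~$\dim(\varphi) \ge 2$ and~$\pi \otimes \varphi$ is isotropic then its Witt index is at least~$\dim(\pi)$,
so all its subforms of codimension less than~$\dim(\pi)$ are isotropic.
\item[(P3)]
If~$\pi$ is anisotropic and~$\dim(q) > \dim(\pi)$ then~$\pi$ is anisotropic over the function field of~$Q(q)$.
\end{itemize}

\subsection{Inversions}

By a generic vector of a form~$\rho$ we mean any vector over the field~$F(\PP(\rho))$ representing the generic point of~$\PP(\rho)$.

\begin{lemma}
\label{lem:absorb}
Let~$\rho$, $\rho'$ be forms with generic vectors~$y$, $y'$, let~$\pi$ be a Pfister form, and let~$\varphi \ne 0$.
Assume there is an identification~$K := F(\PP(\rho)) = F(\PP(\rho') \times \PP^k)$ over~$F$
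under which~$\rho(y)/\rho'(y')$ is a similarity factor of~$\pi_K$.
Then
\begin{equation*}
Q(\pi \otimes \varphi \perp \rho) \sim Q(\pi \otimes \varphi \perp \rho') \times \PP^k.
\end{equation*}
\end{lemma}

\begin{proof}
The generic fibers of the projections of the two sides to~$\PP(\rho)$ and~$\PP(\rho') \times \PP^k$
are the affine quadrics~$(\pi \otimes \varphi)(x) = -\rho(y)$ and~$(\pi \otimes \varphi)(x) = -\rho'(y')$ over~$K$.
A similarity of~$\pi_K$ identifies them.
\end{proof}

\begin{lemma}
\label{lem:inversion}
Let~$A$, $B$ be non-zero subforms of a Pfister form~$\pi$.
For any form~$\varphi$ and any~$c \in F^\times$ we have
\begin{equation*}
Q(\pi \otimes \varphi \perp A \perp cB) \sim Q(\pi \otimes \varphi \perp cA \perp B).
\end{equation*}
\end{lemma}

\begin{proof}
If~$\varphi = 0$ the two forms are similar.
Otherwise consider the birational involution of~$\PP(A \perp B)$ given by~$(x,y) \mapsto (x',y') = (x/A(x),\, y/B(y))$.
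We have
\begin{equation*}
cA(x') + B(y') = \frac{A(x) + cB(y)}{A(x)B(y)},
\end{equation*}
so~(P1) and Lemma~\ref{lem:absorb} apply.
\end{proof}

\subsection{Contractions}

Next we give several constructions that split off a projective space.

\begin{lemma}
\label{lem:composition}
Let~$\sigma$ be a Pfister form of dimension~$N \in \{2,4,8\}$, let~$r \ge 2$,
and let~$q \subset \sigma \otimes \qf{c_1,\dots,c_r}$ be a subform of codimension~$e < N$.
Then
\begin{equation*}
Q(q) \sim Q\big(\sigma \otimes \qf{c_1,\dots,c_{r-1}} \perp \qf{c_r}\big) \times \PP^{N-1-e}.
\end{equation*}
\end{lemma}

\begin{proof}
If~$\sigma \otimes \qf{c_1,\dots,c_r}$ is isotropic, both sides are rational by~(P2), so assume it is not.
Let~$C$ be the composition algebra with norm~$\sigma$, let~$W \subset C^r$ be the space of~$q$,
and let~$Z \subset C^{r-1}$ be the affine quadric~$\sum_{i<r} c_i\sigma(z_i) + c_r = 0$.
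For~$z \in Z$ the $N$-dimensional subspace
\begin{equation*}
\Lambda_z = \{ (z_1y,\dots,z_{r-1}y,y) \mid y \in C \}
\end{equation*}
is totally isotropic.
Over a dense open subset of~$Z$ the spaces~$\PP(\Lambda_z \cap W)$ form the projectivization~$I$
of a vector bundle of rank at least~$N - e$.
There is an obvious morphism~$I \to Q(q)$.
By~(P3) we have~$\sigma(y) \ne 0$ at the generic point of~$I$, hence~$z_i = (z_iy)y^{-1}$ there,
and the morphism is birational onto its image.
Since~$\dim(I) \ge rN - e - 2 = \dim Q(q)$, the lemma follows.
\end{proof}

For larger Pfister forms there is no bilinear multiplication.
However, a similarity with multiplier~$\pi(y)$ can still be chosen to depend linearly on~$y$ along a small subspace.
For a Pfister form~$\pi = \qf{1,\delta} \otimes \tau$, where~$\tau$ is also a Pfister form, we define~$\pi^{(e)}$, $0 \le e \le 2$, by
\begin{equation*}
\pi = \pi^{(0)} = \qf{1} \perp \pi^{(1)} = \qf{1,\delta} \perp \pi^{(2)}.
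\end{equation*}

\begin{proposition}
\label{prop:contraction}
Let~$0 \le e \le 2$ and let~$A \subset \pi$ be a subform of dimension~$m > e$.
For any form~$\varphi$ and any~$c_1,c_2 \in F^\times$ we have
\begin{equation*}
Q\big(\pi \otimes \varphi \perp c_1\pi^{(e)} \perp c_2A\big) \sim
Q\big(\pi \otimes \varphi \perp c_1\pi \perp \qf{c_2}\big) \times \PP^{m-e-1}.
\end{equation*}
\end{proposition}

\begin{proof}
By~(P2) we may assume that~$\pi \otimes (\varphi \perp \qf{c_1,c_2})$ is anisotropic.
Let~$V$ be the space of~$\pi$ and let~$E \subset V$ be the orthogonal of~$\pi^{(e)}$.
We identify~$E$ with~$0$, $F$, or~$F(\sqrt{-\delta})$.
In each case there is a bilinear multiplication~$E \times V \to V$ such that~$\pi(sy) = \pi(s)\pi(y)$.
Consider the varieties
\begin{align*}
Z &= \{ (w,z) \mid (\pi \otimes \varphi)(w) + c_1\pi(z) + c_2 = 0 \},\\
I &= \{ (w,z,y) \in Z \times \PP(A) \mid z \perp Ey \text{ and } \pi(y) \ne 0 \}.
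\end{align*}
We show that both sides of the proposition are birational to~$I$.

Let~$y$ be a generic vector of~$A$ and let~$K = F(\PP(A))$.
By~(P1) and Witt's extension theorem the map~$E_K \to V_K$, $s \mapsto sy$,
extends to a similarity~$S$ of~$\pi_K$ with multiplier~$\pi(y)$.
The map~$S/\pi(y)$ has multiplier~$1/\pi(y)$ and takes~$E^\perp$ to~$(Ey)^\perp$.
Applied to each copy of~$V$, it identifies the affine quadric
\begin{equation*}
(\pi \otimes \varphi)(w) + c_1\pi(x) + c_2\pi(y) = 0,
\qquad x \in E^\perp,
\end{equation*}
with the generic fiber of~$I \to \PP(A)$.
The morphism~$I \to \PP(A)$ is a family of smooth affine quadrics in a vector bundle over an open subset of~$\PP(A)$,
because~$Ey$ is a non-degenerate subspace when~$\pi(y) \ne 0$.
In particular, it is flat.
Hence~$I$ is integral and birational to the left-hand side.

On the other hand, the condition~$z \perp Ey$ consists of~$e < m$ linear equations on~$y$,
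so it has non-zero solutions over~$F(Z)$, and they satisfy~$\pi(y) \ne 0$ by~(P3).
Therefore the generic fiber of~$I \to Z$ is a dense open subset of a projective space,
and~$I$ is birational to the right-hand side.
\end{proof}

We will also apply this to a Pfister form whose last slot is a rational function on the quadric.

\begin{proposition}
\label{prop:carry}
Let~$\sigma$ be a Pfister form of dimension at least~$2$, let~$\pi = \sigma \perp \sigma$,
and let~$\rho_1,\rho_2 \subset \sigma$ be non-zero subforms.
Set~$k = \dim(\rho_1) + \dim(\rho_2) - 2$ and
\begin{equation*}
A = \sigma^{(1)} \perp \rho_1,
\qquad
B = \sigma \perp \rho_2,
\qquad
A' = \sigma \perp \qf{1},
\qquad
B' = \sigma.
\end{equation*}
For any form~$\varphi$ and any~$c_1,c_2 \in F^\times$ we have
\begin{equation*}
Q(\pi \otimes \varphi \perp c_1A \perp c_2B) \sim Q(\pi \otimes \varphi \perp c_1A' \perp c_2B') \times \PP^k.
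\end{equation*}
\end{proposition}

\begin{proof}
Let~$\lambda$ be a non-zero element of an extension of~$F$ and consider the Pfister form~$\tau = \sigma \otimes \qf{1,\lambda}$.
Then
\begin{equation*}
A \perp \lambda B = \tau^{(1)} \perp (\rho_1 \perp \lambda\rho_2),
\qquad
\rho_1 \perp \lambda\rho_2 \subset \tau,
\qquad
A' \perp \lambda B' = \tau \perp \qf{1}.
\end{equation*}
So, Proposition~\ref{prop:contraction} with~$e = 1$ gives
\begin{equation}
\label{eq:lambda}
Q(A \perp \lambda B) \sim Q(A' \perp \lambda B') \times \PP^k
\qquad\text{over~$F(\lambda)$.}
\end{equation}
If~$\varphi = 0$ we take~$\lambda = c_2/c_1$.
Otherwise we take~$\lambda$ to be transcendental.
Then~$Q(A \perp \lambda B)$ is the generic fiber of the function~$\lambda = -A(x)/B(y)$ on~$\PP(A \perp B)$,
and similarly for~$A'$, $B'$.
Thus~\eqref{eq:lambda} gives a birational equivalence~$\PP(A \perp B) \sim \PP(A' \perp B') \times \PP^k$ preserving~$\lambda$.
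Since~$c_1A(x) + c_2B(y) = (c_2 - c_1\lambda)B(y)$, we obtain
\begin{equation*}
\frac{c_1A(x) + c_2B(y)}{c_1A'(x') + c_2B'(y')} = \frac{B(y)}{B'(y')}.
\end{equation*}
This is a ratio of values of~$\pi$, so Lemma~\ref{lem:absorb} applies.
\end{proof}

\subsection{Sums of squares}

For a positive integer~$a$ we denote by~$a_N$ the integer such that
\begin{equation*}
1 \le a_N \le N,
\qquad
a_N \equiv a \bmod N.
\end{equation*}
Thus~$a_N - 1$ is the sum of those digits of~$a - 1$ that are less than~$N$.
The operation
\begin{equation}
\label{eq:swap}
\mathbf{s}_L \colon (a,b) \mapsto (a - a_L + b_L,\ b - b_L + a_L)
\end{equation}
exchanges all digits less than~$L$ between~$a - 1$ and~$b - 1$.
Consequently, $\mathbf{s}_{2L} \circ \mathbf{s}_L$ exchanges only the digit~$L$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:hopf}}]
Let~$N$ be as in~\eqref{eq:hopf}.
First, assume~$N \ge 2$, so that~$a_N,b_N > N/2$.
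For~$\pi = N\qf{1}$ we can write
\begin{equation*}
a\qf{1} \perp b\qf{c} = \pi \otimes \varphi \perp a_N\qf{1} \perp b_N\qf{c}.
\end{equation*}
If~$a_N = N$, Proposition~\ref{prop:contraction} with~$e = 0$ splits off a projective space and replaces~$(a_N,b_N)$ by~$(N,1)$.
If~$a_N < N$, Proposition~\ref{prop:carry} with~$\sigma = (N/2)\qf{1}$ splits off a projective space
and replaces~$(a_N,b_N)$ by~$(N/2+1,N/2)$.
In both cases we get a pair~$(a',b')$ such that~$a' + b' = a \circ b + 1$ and the integers~$a'-1$, $b'-1$ have no common digits.
If~$N = 1$ the pair~$(a',b') = (a,b)$ already has these properties.

By Lemma~\ref{lem:inversion} for~$\pi = L\qf{1}$ the operations~$\mathbf{s}_L$ preserve the birational type.
Using them we move the digits of~$b'-1$ to~$a'-1$ one by one and arrive at~$(a \circ b, 1)$.
\end{proof}

\section{Quadrics over number fields}
\label{sec:number}

From now on~$F$ is a number field.

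\subsection{Reminder on local invariants}

For a place~$v$ we denote by~$s_v(q)$ the dimension of the anisotropic part of the completion~$q_v$, and we set
\begin{equation*}
u(q) := \max \{ s_v(q) \mid \text{$v$ is finite} \} \le 4.
\end{equation*}
If~$n = \dim(q)$ is even and~$v$ is finite then~$s_v(q) = 2$ if and only if
the discriminant~$(-1)^{n/2}\det(q)$ is not a square at~$v$.
There are only finitely many places with~$s_v(q) \ge 3$.
A multiple of~$4\qf{1}$ whose dimension is divisible by~$8$ is hyperbolic at all finite places.
Besides weak approximation we use the following two facts.
\begin{itemize}
\item[(H1)]
One has~$\rho \subset \theta$ if and only if~$\rho_v \subset \theta_v$ for all~$v$ (Hasse--Minkowski, see~\cite[\S66]{OM}).
For finite~$v$ this condition means that~$s_v(\theta \perp -\rho) \le \dim(\theta) - \dim(\rho)$;
it is automatic in codimension at least~$3$.
\item[(H2)]
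Two forms are similar if all their completions are similar (Ono~\cite{Ono}).
For finite~$v$, forms of the same dimension are similar at~$v$ if they have the same~$s_v$
and, in even dimension, the same discriminant.
\end{itemize}

Let~$q$ be a uniform anisotropic form of dimension~$n \ge 5$.
It is definite at some real place.
After scaling, $q$ has at every real place the same signature as a form
\begin{equation*}
a\qf{1} \perp b\qf{c},
\qquad a,b \ge 1,
\end{equation*}
where~$c \in F^\times$ is negative exactly at the places where~$q$ is indefinite.
We always assume that~$q$ is scaled in this way and call~$(a,b)$ its {\sf type}.
Note that~$cq$ has type~$(b,a)$.

We say that~$q$ is {\sf definite} if it is definite at all real places, and {\sf indefinite} otherwise.
In the definite case any pair with~$a + b = n$ could serve as the type;
we take~$c = 1$ and~$(a,b) = (n - 2^k,2^k)$, where~$2^k < n \le 2^{k+1}$.
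We set~$m(q) = 0$ in the definite case and~$m(q) = b$ in the indefinite case.

\begin{lemma}
\label{lem:binary}
Assume~$n$ is odd.
Let~$\delta \in F$ be totally positive and such that~$-\delta$ is not a square at any finite place with~$s_v(q) = 3$.
Then the form
\begin{equation*}
q^+ := q \perp \qf{\delta^{(n+1)/2}\det(q)}
\end{equation*}
is a multiple of~$\qf{1,\delta}$.
\end{lemma}

\begin{proof}
The field~$K = F(\sqrt{-\delta})$ has no real places.
An anisotropic ternary form over a $p$-adic field becomes isotropic over any quadratic extension,
so~$q_K$ has one-dimensional anisotropic part at all places.
The discriminant of~$q^+_K$ is trivial, hence~$q^+_K$ is hyperbolic at all places, hence it is hyperbolic.
On the other hand, $q^+$ is definite wherever~$q$ is, so it is anisotropic over~$F$.
Therefore it is a multiple of~$\qf{1,\delta}$, see~\cite[Ch.~VII, \S3]{Lam}.
\end{proof}

\begin{corollary}
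\label{cor:odd}
Let~$q$, $q'$ be uniform anisotropic forms of the same odd dimension~$n \ge 5$ which are definite at the same places,
and let~$\lceil m(q)/2 \rceil = \lceil m(q')/2 \rceil$.
If~$n \equiv 3 \bmod 4$ assume also that~$s_v(q) = s_v(q')$ for all finite~$v$.
Then~$Q(q) \sim Q(q')$.
\end{corollary}

\begin{proof}
Choose~$\delta$ as in Lemma~\ref{lem:binary} for both forms at once.
The forms~$q^+$ and~$q'^+$ have the same determinant.
They also have the same signatures, as the negative index of~$q^+$ at the indefinite places is~$2\lceil m(q)/2 \rceil$.

Let~$v$ be finite.
If~$n \equiv 1 \bmod 4$ then~$s_v(q^+)$ is~$0$ or~$2$ according to whether~$-\delta$ is a square at~$v$ or not.
If~$n \equiv 3 \bmod 4$ then~$s_v(q^+)$ is~$0$ or~$4$ according to whether~$s_v(q)$ is~$1$ or~$3$.
The same holds for~$q'$, so~$q^+$ and~$q'^+$ are similar by~(H2).
Thus~$q$ and~$q'$ are similar to subforms of codimension~$1$ in the same multiple of~$\qf{1,\delta}$,
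and Lemma~\ref{lem:composition} applies.
\end{proof}

\subsection{Ruled quadrics}

Let~$q$ be a uniform anisotropic form of dimension~$n \ge 5$ and type~$(a,b)$.
We set
\begin{equation*}
e_N := (N - a_N) + (N - b_N)
\end{equation*}
and say that~$N$ is {\sf admissible} if~$e_N \le N - 2$, i.e., if~$(a_N - 1) + (b_N - 1) \ge N$.
If~$M$ is a common digit of~$a-1$ and~$b-1$ then~$2M$ is admissible,
and if there are no common digits then no~$N$ is admissible.
An admissible~$N$ is less than~$n$.
If~$N$ is the largest admissible number, then~$N$ is a digit of neither~$a-1$ nor~$b-1$,
and all their common digits are less than~$N$.
In particular, in this case
\begin{equation}
\label{eq:maximal}
a_{2N} = a_N,
\qquad
b_{2N} = b_N,
\qquad
n \equiv -e_N \bmod 2N.
\end{equation}

\begin{definition}
The form~$q$ is {\sf terminal} if either there are no admissible numbers,
or the largest admissible number~$N$ satisfies one of the following conditions:
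\begin{equation*}
\text{$e_N = 0$ and~$\det(q) \ne 1$;}
\qquad
\text{$e_N = 1$ and~$u(q) = 3$;}
\qquad
\text{$e_N = 2$ and~$u(q) = 4$.}
\end{equation*}
\end{definition}

\begin{proposition}
\label{prop:reduction}
If~$q$ is not terminal then~$Q(q) \sim Q(q') \times \PP^k$, where~$k \ge 1$ and~$q'$ is uniform and anisotropic.
\end{proposition}

\begin{proof}
In each case below~$q'$ has the signatures of a form~$a'\qf{1} \perp b'\qf{c}$, hence it is uniform.
It is anisotropic because~$Q(q')$ is stably birational to~$Q(q)$.
We write
\begin{equation*}
\theta_N := N\lceil a/N \rceil\qf{1} \perp N\lceil b/N \rceil\qf{c}.
\end{equation*}
This form has dimension~$n + e_N$ and contains~$q$ at all real places.

{\bf Step 1.}
Assume that the largest admissible~$N$ satisfies~$e_N \le 2$.

If~$e_N = 0$ then~$4 \mid n$ by~\eqref{eq:maximal} and~$\det(q) = 1$.
Let~$q' \subset q$ be the orthogonal of a vector with totally positive value.
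Then~$q = q'^+$ is a multiple of a binary form by Lemma~\ref{lem:binary}.
Applying Lemma~\ref{lem:composition} to~$q$ and to~$q'$ we get~$Q(q) \sim Q(q') \times \PP^1$.

If~$e_N \in \{1,2\}$ then~$N \ge 4$ and~$u(q) \le e_N$.
By~\eqref{eq:maximal} the form~$\theta_N$ is a multiple of~$4\qf{1}$ of dimension divisible by~$8$.
So it is hyperbolic at finite places, and~$q \subset \theta_N$ by~(H1).
Lemma~\ref{lem:composition} for~$\sigma = 4\qf{1}$ gives the claim with~$k = 3 - e_N$.

{\bf Step 2.}
In the remaining cases there is a number~$N$ with~$3 \le e_N \le N - 2$, and now we take the \emph{smallest} one.
Clearly~$N \ge 8$.
If~$N = 8$ then~$q \subset \theta_8$ by~(H1), and Lemma~\ref{lem:composition} gives the claim with~$k = 7 - e_8$.

So, assume~$N \ge 16$ and set~$\pi = N\qf{1}$.
Replacing~$q$ by~$cq$ and exchanging~$a$ and~$b$ if necessary, we may assume~$a_N \le b_N$.
We claim that
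\begin{equation*}
3 \le a_N \le N - 3.
\end{equation*}
Indeed, if~$a_N \le 2$ then~$(a_N,b_N) = (2,N)$ and~$e_8 = 6$,
while if~$a_N \ge N - 2$ then~$e_8 = e_N \in \{3,4\}$.
Both contradict the choice of~$N$.
Now, applying~(H1) twice, we obtain
\begin{equation}
\label{eq:decomposition}
q = \pi \otimes \varphi \perp A \perp b_N\qf{c},
\qquad
A \subset \pi,
\qquad
\dim(A) = a_N,
\end{equation}
where~$\pi \otimes \varphi = (a - a_N)\qf{1} \perp (b - b_N)\qf{c}$.

If~$e := N - b_N \le 2$ then~$b_N\qf{c} = c\pi^{(e)}$,
and Proposition~\ref{prop:contraction} gives the claim with~$k = a_N - e - 1 = N - 1 - e_N \ge 1$.

{\bf Step 3.}
Finally, assume~$b_N \le N - 3$ in~\eqref{eq:decomposition}.
Then~$a_N > N/2$, because otherwise~$b_N > N/2$ and~$e_{N/2} = e_N - N/2$ lies between~$3$ and~$N/2 - 2$.
Set~$\sigma = (N/2)\qf{1}$ and~$r = a_N - N/2 + 1$, so that~$2 \le r \le N/2 - 2$.

There is a totally positive~$x \in F$ such that
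\begin{equation}
\label{eq:bound}
s_v(xA \perp \qf{1}) \le \min(r, N/2 - r)
\qquad\text{for all finite~$v$.}
\end{equation}
Indeed, the left-hand side is at most~$4$ and has the parity of~$r$, so for odd~$r$ we can take~$x = 1$.
If~$r$ is even then~$\dim(A)$ is odd, and we can choose~$x$ such that the discriminant of~$xA \perp \qf{1}$
is not a square at the finitely many finite places with~$s_v(A) = 3$.
Then the left-hand side is at most~$2$.

The form~$\sigma$ is hyperbolic at finite places, so~$-\sigma^{(1)}$ is Witt equivalent to~$\qf{1}$ there.
Hence~\eqref{eq:bound} and~(H1) show first that~$xA = \sigma^{(1)} \perp \rho_1$ with~$\dim(\rho_1) = r$,
and then that~$\rho_1 \subset \sigma$.
Proposition~\ref{prop:carry} with~$\rho_2 = (b_N - N/2)\qf{1}$, $c_1 = x^{-1}$, $c_2 = c$
gives the claim with~$k = N - 1 - e_N \ge 1$.
\end{proof}

\subsection{Normal forms}

We now simplify the signature of an indefinite terminal form.
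Because of the finite places, not all operations~\eqref{eq:swap} are available.

\begin{lemma}
\label{lem:swap}
Let~$q$ be indefinite of type~$(a,b)$ and let~$L \ge 8$.
Assume that all common digits of~$a-1$ and~$b-1$ are less than~$L$ and
\begin{equation}
\label{eq:room}
a_L \le L - 2,
\qquad
b_L \le L - 2,
\qquad
a_L + b_L \le L.
\end{equation}
Then for each~$b' \in \{a_L,b_L\}$ there is an indefinite uniform form~$q'$ of type~$(n - b',b')$
such that~$Q(q) \sim Q(q')$ and~$s_v(q') = s_v(q)$ for all finite~$v$.
\end{lemma}

\begin{proof}
Because of the assumption on digits, the inequalities~\eqref{eq:room} also hold for~$2L, 4L, \dots$,
and all the assumptions are preserved by the operations~$\mathbf{s}_L, \mathbf{s}_{2L}, \dots$.
A composition of these operations takes~$(a,b)$ to~$(n - b',b')$.
So it is enough to show that under~\eqref{eq:room} the operation~$\mathbf{s}_L$
is realized by a birational map that preserves~$s_v$ for finite~$v$.

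If~$a_L = b_L$ there is nothing to do, so by symmetry we assume~$a_L > b_L$.
Then~$a_L + b_L \ge 3$ and~$b_L < L/2$.
Set~$\pi = L\qf{1}$.
By~(H1) we have~$q = \pi \otimes \varphi \perp \rho$, where~$\rho$ has the signatures of~$a_L\qf{1} \perp b_L\qf{c}$.
By weak approximation we choose a subform~$\rho_0 \subset \rho$ with the signatures of~$a_L\qf{1} \perp \qf{c}$,
and then a vector in~$\rho_0$ whose value has the signs of~$c$.
Let~$A \subset \rho_0$ be its orthogonal.
Then
\begin{equation*}
\rho = A \perp cB,
\end{equation*}
where~$A$ and~$B$ are totally positive definite of dimensions~$a_L$ and~$b_L$.

If~$a_L = L - 2$ we choose the vector more carefully.
In this case~$\rho_0$ is isotropic, hence universal, at finite places.
So we can arrange that the discriminant of~$A$ is not a square at the finite places with~$s_v(\rho_0) = 3$.
Then~$u(A) \le 2$.

In all cases~(H1) gives~$A \subset \pi$ and~$B \subset \pi$.
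By Lemma~\ref{lem:inversion} we can replace~$q$ by~$\pi \otimes \varphi \perp c\rho$.
This form has type~$\mathbf{s}_L(a,b)$, and it has the same~$s_v$ at finite places since~$\pi$ is hyperbolic there.
\end{proof}

\begin{definition}
\label{def:normal}
A uniform anisotropic form~$q$ of dimension~$n \ge 5$ is {\sf normal} if either it is definite and terminal,
or it is indefinite of type~$(n-b,b)$ and one of the following holds:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
\label{n:one}
$b = 1$, and~$u(q) \le 2$ if~$8 \mid n$;
\item
\label{n:three}
$b = N \ge 2$, $2N \mid n + 1$, and~$u(q) = 3$ if~$N \ge 4$;
\item
\label{n:two}
$b \in \{N-1,N\}$, $N \ge 4$, $2N \mid n + 2$, and~$u(q) = 4$;
\item
\label{n:zero-even}
$b = N \ge 2$, $2N \mid n$, and~$\det(q) \ne 1$;
\item
\label{n:zero-odd}
$b = N - 1$, $N \ge 4$, $N \mid n$, $8 \mid n$, and~$u(q) = 4$.
\end{enumerate}
\end{definition}

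Note that for a definite normal form either~$n - 1$ is a power of two,
or~$n = 2N - e_N$, where~$N \ge 4$ is the largest admissible number and~$e_N \le 2$.

\begin{proposition}
\label{prop:normal}
The quadric of a terminal form is birational to the quadric of a normal form.
\end{proposition}

\begin{proof}
We may assume that~$q$ is indefinite.
First, assume there are admissible numbers and let~$N$ be the largest one.
If~$N \ge 4$ then by~\eqref{eq:maximal} we can apply Lemma~\ref{lem:swap} with~$L = 2N$ and~$b' = \max(a_N,b_N)$.
For~$e_N = 0,1,2$ we arrive at~\eqref{n:zero-even}, \eqref{n:three}, \eqref{n:two}, respectively.
If~$N = 2$ then~$e_N = 0$ and~$(a_8,b_8)$ is~$(2,2)$, $(2,6)$, or~$(6,2)$.
The lemma with~$L = 8$ and~$b' = 2$ gives~\eqref{n:zero-even}.

From now on~$a-1$ and~$b-1$ have no common digits, so each digit of~$n - 2$ belongs to exactly one of them.

If~$n \equiv 1 \bmod 4$ then~$Q(q) \sim Q(a\qf{1} \perp b\qf{c})$ by Corollary~\ref{cor:odd},
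and Theorem~\ref{thm:hopf} gives~\eqref{n:one}.

If~$n \equiv 3 \bmod 4$ then, up to order, $(a_8,b_8)$ is~$(2,1)$, $(6,1)$, or~$(5,2)$.
If~$n$ is even and not divisible by~$8$ then, up to order, $(a_8,b_8)$ is~$(1,1)$, $(3,1)$, or~$(5,1)$.
In these cases Lemma~\ref{lem:swap} with~$L = 8$ gives either~\eqref{n:one} or~\eqref{n:three} with~$N = 2$.

Finally, let~$8 \mid n$; then~$a$ and~$b$ are odd.
If~$u(q) \le 2$ then by~(H2) the form~$q$ is similar to~$a\qf{1} \perp b\qf{d}$, where~$d = \det(q)$.
By Theorem~\ref{thm:hopf} we can replace it by~$(n-1)\qf{1} \perp \qf{d}$, which satisfies~\eqref{n:one}.
If~$u(q) = 4$, we assume by symmetry that~$b \equiv 3 \bmod 4$
and let~$N \ge 4$ be the largest power of two dividing~$b + 1$.
Then~$b_{2N} = N - 1$, hence~$a_{2N} \in \{1,N+1\}$ and~$N \mid n$.
Lemma~\ref{lem:swap} with~$L = 2N$ gives~\eqref{n:zero-odd}.
\end{proof}

\section{Motives of normal forms}
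\label{sec:motives}

In this section we show that the reductions of~\S\ref{sec:number} cannot be improved
and deduce the results stated in the Introduction.

\subsection{Reminder on motives of quadrics}

We work with Chow motives with coefficients in~$\mathbb{Z}/2$ and refer to~\cite{Vi,EKM}.
Direct summands of motives of quadrics satisfy the Krull--Schmidt theorem.
Over an algebraic closure such a summand is a sum of Tate motives; we call their twists its \emph{degrees}.
For a form of dimension~$n$ the degrees of the motive~$\mathsf{M}(Q(q))$, counted with multiplicities, are
\begin{equation*}
d^\pm(z) = \frac{n - 2 \pm (z - 1)}{2},
\qquad\text{where~$0 < z < n$ and~$z \equiv n - 1 \bmod 2$.}
\end{equation*}
They are distinct, except that~$d^+(1) = d^-(1)$ when~$n$ is even.
Below~$z$ always denotes an integer in this range.

If~$q$ is anisotropic, its \emph{upper motive}~$\mathsf{U}(q)$ is the indecomposable summand of~$\mathsf{M}(Q(q))$
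that has~$0$ among its degrees.
We use the following results of Vishik and Rost.
\begin{itemize}
\item[(M1)]
Stably birational anisotropic quadrics have isomorphic upper motives,
and the largest degree of~$\mathsf{U}(q)$ is~$n - 1 - i_1(q)$, see~\cite[\S\S3--4]{Vi}.
\item[(M2)]
If~$q$ has Witt index~$r$, then~$\mathsf{M}(Q(q))$ is the sum of the Tate motives of degrees~$j$ and~$n-2-j$, $0 \le j < r$,
and of the motive of the quadric of its anisotropic part twisted by~$r$.
\item[(M3)]
The motive of the quadric of an $s$-dimensional neighbor of an anisotropic Pfister form of dimension~$P$
is the sum of the motives~$\mathsf{R}(j)$, $0 \le j < s - P/2$,
and of the motive of the quadric of the complementary form twisted by~$s - P/2$.
Here the Rost motive~$\mathsf{R}$ is indecomposable with degrees~$0$ and~$P/2 - 1$, see~\cite{Ro,KM02}.
\end{itemize}
In~(M2) and~(M3) zero-dimensional and empty quadrics are allowed.

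\begin{lemma}
\label{lem:local}
Let~$v$ be a place and let~$s = s_v(q)$.
There is an involution~$z \mapsto z^*$ on the set~$\{z < s\}$ such that~$\mathsf{M}(Q(q_v))$ is the sum
of the Tate motives of degrees~$d^\pm(z)$ for~$z > s$
and of indecomposable motives with degrees~$d^-(z)$, $d^+(z^*)$, one for each~$z < s$.

Moreover, if~$z \le P/2$ and~$|s - w| < z$ for an odd multiple~$w$ of~$P$, then~$z < s$ and~$z^* = P - z$.
\end{lemma}

\begin{proof}
By~(M2) we may replace~$q_v$ by its anisotropic part.
We use induction on~$s$; for~$s \le 1$ there is nothing to prove.
An anisotropic form of dimension~$s \ge 2$ over~$\RR$ or a $p$-adic field
is a neighbor of a Pfister form of dimension~$P_0$, where~$P_0/2 < s \le P_0$.
By~(M3) we have~$z^* = P_0 - z$ for~$P_0 - s < z < s$,
while for~$z < P_0 - s$ the involution is that of the complementary form.

In the second statement we have~$s > P - z \ge P/2$, hence~$z < s$ and~$P \le P_0$.
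If~$P = P_0$ then~$P_0 - s < z$ and we are done.
Otherwise~$2P \mid P_0$, so the dimension~$P_0 - s$ of the complementary form satisfies the same assumption as~$s$.
\end{proof}

We call~$z^*$ the {\sf partner} of~$z$ at~$v$ and say that~$v$ {\sf links}~$z$ and~$z^*$.
In particular, a place with~$s_v = 2$ links~$1$ to itself, a place with~$s_v = 3$ links~$2$ to itself,
and a place with~$s_v = 4$ links~$1$ and~$3$.

\subsection{Upper motives}

We say that~$z$ is {\sf full} for~$q$ if the degrees~$d^\pm(z)$ occur in~$\mathsf{U}(q)$
with the same multiplicities as in~$\mathsf{M}(Q(q))$.
By the Krull--Schmidt theorem~$\mathsf{U}(q)_{F_v}$ is isomorphic to a sum of some of the summands listed in Lemma~\ref{lem:local}.
If~$z$ is full, this sum includes all the summands that have a degree~$d^\pm(z)$.
Hence the partners of a full number are full, and they are determined by~$n$ and~$\mathsf{U}(q)$.

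\begin{proposition}
\label{prop:full}
If~$q$ is normal then~$i_1(q) = 1$ and the largest power of two dividing~$n - 1$ is full.
\end{proposition}

\begin{proof}
Set~$z_0 = n - 1$, let~$P_i$ be the smallest power of two greater than~$z_i$, and let~$z_{i+1} = P_i - z_i$.
Then
\begin{equation*}
z_0 > z_1 > \dots > z_r = z_{r+1},
\end{equation*}
where~$z_r$ is the largest power of two dividing~$n - 1$.
We have~$z_{i+1} \le P_i/2$, and~$2P_{i+1} \mid P_i$ for~$i < r$.
By induction~$n - 1 \equiv \pm z_i \bmod 2P_i$ for~$i \le r$.

{\bf Step 1.}
We show that for each~$i \le r$ some place links~$z_i$ and~$z_{i+1}$.
Write~$P = P_i$ and~$z = z_{i+1}$, so that~$n - 1 = w \pm z$ for an odd multiple~$w$ of~$P$.
If~$n - 1 = w - z$, then by Lemma~\ref{lem:local} a place where~$q$ is definite gives the link.
So, assume
\begin{equation*}
n - 1 = w + z.
\end{equation*}
This does not happen when~$n - 1$ is a power of two.
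If~$q$ is indefinite and~$b \le z$, then~$|(n - 2b) - w| = |z + 1 - 2b| < z$.
Since~$s_v(q) = |n - 2b|$ at an indefinite place, such a place gives the link.
This settles case~\eqref{n:one}.

In all the remaining cases we have
\begin{equation*}
n \equiv -e \bmod M,
\qquad
0 \le e \le 2,
\qquad
m(q) \le M - 1 - e,
\end{equation*}
where~$M = N$ in case~\eqref{n:zero-odd} and~$M = 2N$ otherwise.
Assume~$P \ge 8$.
If~$P \le M$ then~$z \equiv -1-e \bmod P$, which contradicts~$0 < z \le P/2$.
Hence~$P > M$.
In particular, $q$ is indefinite, as for a definite form~$P \le P_0 = M$.
Now~$z \equiv -1-e \bmod M$, hence~$z \ge M - 1 - e \ge b$, and we are done.

It remains to consider~$P \le 4$.
If~$n$ is odd then~$z = 2$ and~$P = 4$.
Here either~$q$ is indefinite with~$b = 2$, or~$u(q) = 3$, and in both cases we get the link.
If~$n \equiv 2 \bmod 4$ then~$u(q) = 4$, so a finite place links~$1$ and~$3$, while a definite place links~$1$ to itself.
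If~$4 \mid n$ then~$z = 1$ and~$w = n - 2$, hence~$P = 2$.
In this case~$\det(q) \ne 1$ (in case~\eqref{n:zero-odd} because~$b$ is odd),
so there is a finite place with~$s_v(q) = 2$, and it links~$1$ to itself.

{\bf Step 2.}
The degree~$d^-(z_0) = 0$ occurs in~$\mathsf{U}(q)$.
Let~$i < r$ and assume that one of the degrees~$d^\pm(z_i)$ occurs.
Since~$z_i > 1$, at each place this degree belongs to a unique summand of Lemma~\ref{lem:local}.
Taking the place given by Step~1 we see that one of the degrees~$d^\pm(z_{i+1})$ occurs too.
Thus, one of~$d^\pm(z_r)$ occurs.
At a place that links~$z_r$ to itself both degrees~$d^\pm(z_r)$ belong to one indecomposable summand, so~$z_r$ is full.
By Step~1 again, $z_{r-1}, \dots, z_0$ are full.
In particular, $d^+(z_0) = n - 2$ is a degree of~$\mathsf{U}(q)$, and~$i_1(q) = 1$ by~(M1).
\end{proof}

\begin{proposition}
\label{prop:separation}
If~$q$ and~$q'$ are normal and their quadrics are stably birational, then they are birational.
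\end{proposition}

\begin{proof}
By~(M1) and Proposition~\ref{prop:full} the two forms have isomorphic upper motives and the same dimension~$n$.
Hence they have the same full numbers, with the same partners at every place.
They are also definite at the same places, since they are isotropic over the same fields.
If~$n \equiv 1 \bmod 4$ then~$m(q) = m(q') \in \{0,1\}$, and Corollary~\ref{cor:odd} applies.

Assume~$n \not\equiv 1 \bmod 4$.
Then the number~$2$ (for odd~$n$) or~$1$ (for even~$n$) is full.
Its partner at a finite place, or the absence of a partner, determines~$s_v$.
Thus~$s_v(q) = s_v(q')$ for all finite~$v$, and in particular~$u(q) = u(q')$.
If~$n$ is even, the two discriminants are therefore squares at the same finite places, hence they are equal.
Note also that~$3$ is full if~$u(q) = 4$.

If the forms are definite, we conclude by Corollary~\ref{cor:odd} for odd~$n$ and by~(H2) for even~$n$.
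If they are indefinite, the same statements reduce us to showing
that the upper motive determines~$\lceil b/2 \rceil$ for odd~$n$ and~$b$ for even~$n$.
In the latter case the parity of~$b$ is determined by the signs of~$\det(q)$.
If~$4 \mid n$ and~$b$ is odd, then~$b = 1$ unless~$8 \mid n$ and~$u(q) = 4$.
All other possibilities of Definition~\ref{def:normal} are listed in the following table,
and both forms belong to the same row.
\begin{equation*}
\begin{array}{l|l|c|l}
\text{case} & \text{value of~$b$} & z & w\\
\hline
n \equiv 3 \bmod 4 & 2\lceil b/2 \rceil = N \ge 2 & 2 & n + 1 - 2N\\
n \equiv 2 \bmod 4,\ \text{$b$ odd} & b + 1 = N \ge 2 & 1 & n + 2 - 2N\\
n \equiv 2 \bmod 4,\ \text{$b$ even},\ u(q) = 4 & b = N \ge 4 & 3 & n + 2 - 2N\\
n \equiv 0 \bmod 4,\ \text{$b$ even} & b = N \ge 2 & 1 & n - 2N\\
n \equiv 0 \bmod 8,\ \text{$b$ odd},\ u(q) = 4 & b + 1 = N \ge 4 & 3 & n - 2N
\end{array}
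\end{equation*}
In each row~$z$ is full, $2^z \mid w$, and~$|(n - 2b) - w| < z$.
Apply Lemma~\ref{lem:local} at an indefinite place.
If~$w = 0$ then~$z$ has no partner, and otherwise its partner is~$2^{\nu(w)} - z$, where~$\nu$ is the $2$-adic valuation.
Hence~$\nu(w) \in \mathbb{Z} \cup \{\infty\}$ is the same for~$q$ and~$q'$.

Finally, in each row~$w = n_0 - 2N$, where~$n_0 \in \{n,n+1,n+2\}$ is divisible by~$N$.
We have~$\nu(w) = \nu(2N) < \nu(n_0)$ if~$\nu(2N) < \nu(n_0)$;
next, $\nu(w) > \nu(n_0)$ if~$\nu(2N) = \nu(n_0)$;
and~$\nu(w) = \nu(n_0)$ if~$\nu(2N) = \nu(n_0) + 1$.
So~$\nu(w)$ determines~$N$, as required.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:ruled} and~\ref{thm:zariski} and Corollary~\ref{cor:main}}

We use the classical answers to Question~\ref{question} in dimensions~$3$ and~$4$, valid over any field, see~\cite{Ohm,To09}.
Namely, the quadratic Zariski problem has a positive answer in these dimensions,
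and~$i_1(q) = 1$ unless~$\dim(q) = 4$ and~$\det(q) = 1$, in which case~$Q(q)$ is birational to the product of a conic and~$\PP^1$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:ruled}}]
We apply Proposition~\ref{prop:reduction} until we reach a terminal form or a form of dimension at most~$4$.
Using Proposition~\ref{prop:normal} in the first case and the above remark in the second, we obtain
\begin{equation}
\label{eq:final}
Q(q) \sim Q(q_0) \times \PP^k,
\end{equation}
where either~$q_0$ is normal, or~$\dim(q_0) \le 4$ and~$i_1(q_0) = 1$.
By Proposition~\ref{prop:full} we have~$i_1(q_0) = 1$ in both cases.
By~(M1) we get~$\dim(q) - i_1(q) = \dim(q_0) - 1$, hence~$k = i_1(q) - 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:zariski}}]
Let~$q_0$ and~$q'_0$ be the forms given by~\eqref{eq:final} for~$q$ and~$q'$.
Their quadrics are stably birational, and by~(M1) they have the same dimension.
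So they are birational, by Proposition~\ref{prop:separation} if~$\dim(q_0) \ge 5$ and by the classical result otherwise.
As~$\dim(q) = \dim(q')$, it follows from~\eqref{eq:final} that~$Q(q) \sim Q(q')$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
If one of two stably birational quadrics has a rational point then both have one, and both are rational.
So it is enough to consider anisotropic forms of dimension~$n \ge 5$.
Over a number field with at most two real places these are uniform, and Theorems~\ref{thm:ruled} and~\ref{thm:zariski} apply.

Over~$\RR((t))$ an anisotropic form is similar to~$a\qf{1} \perp b\qf{c}$ with~$a,b \ge 1$ and~$c \in \{1,t,-t\}$;
for~$c = 1$ we take~$b = 2^k$ with~$2^k < n \le 2^{k+1}$.
By Theorem~\ref{thm:hopf} we obtain~\eqref{eq:final} with~$q_0 = D\qf{1} \perp \qf{c}$, where~$D = a \circ b$.
If~$c = 1$ then~$D$ is a power of two and~$q_0$ is a Pfister neighbor of minimal dimension, so~$i_1(q_0) = 1$.
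If~$c = \pm t$ then~$q_0$ is indefinite at one of the two orderings, so the function field of~$Q(q_0)$ is formally real.
The subform~$D\qf{1}$ of codimension~$1$ stays anisotropic over it, and again~$i_1(q_0) = 1$.
This proves ruledness.
Finally, the stable birational class determines~$D = \dim(q) - i_1(q)$,
and it determines~$c$ through the set of orderings at which~$q$ is definite.
Hence it determines~$q_0$.
\end{proof}

\end{document}
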